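\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Con}{\mathfrak{Con}^\nu}
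\newcommand{\Hod}{\mathrm{Hod}}
\newcommand{\Hig}{\mathrm{Higgs}}
\newcommand{\sHod}{\mathfrak{Hod}}
\newcommand{\sHig}{\mathfrak{Higgs}}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\newcommand{\eu}{\mathrm{eu}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{On the deformations of moduli spaces of logarithmic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the small deformations of Simpson's compactification of the moduli space of logarithmic connections with generic residues, in any rank and genus. In dimension at least six, two cases aside, each deformation is obtained in exactly one way by moving the pointed curve and the residual eigenvalues. We deduce that a single compactified moduli space determines the isomonodromy equations, with all their independent variables and parameters. This extends the deformation theory of Okamoto--Painlev\'e pairs beyond surfaces.
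\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the ways in which a moduli space of connections can be deformed as an algebraic variety. Let $C$ be a smooth projective complex curve of genus $g$, and let $D=t_1+\dots+t_n$ be a reduced divisor, with $n\geq 0$. We fix the following data:
\begin{itemize}
\item a rank $r\geq 2$ and a line bundle $\Lambda$ of degree $\delta$;
\item for each $i$, eigenvalues $\nu_i=(\nu_{i1},\dots,\nu_{ir})$ with sum zero, such that
\[
\sum_{i=1}^n\sum_{j\in J_i}\nu_{ij}-\frac{k\delta}{r}\notin\mathbb Z
\]
whenever $0<k<r$ and all the $J_i\subset\{1,\dots,r\}$ have $k$ elements.
\end{itemize}
We consider rank $r$ bundles $E$ with $\det E=\Lambda$, a full flag in each $E_{t_i}$, and a logarithmic connection on $\mathbb P(E)$ whose residue at $t_i$ preserves the flag and has diagonal $\nu_i$. For $n\geq1$ this amounts to a connection on $E$ with prescribed trace, and the flags are redundant when the eigenvalues are distinct. For $n=0$ the condition says that $r$ and $\delta$ are coprime. All these connections are irreducible. Their moduli space $\Con$ is a smooth quasi-projective symplectic variety of dimension $2d$, see \cite{Inaba}, where
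\[
d=\binom r2\ell+(r-1)(g-1),\qquad \ell=2g-2+n .
\]
Simpson's construction \cite{Simpson} compactifies it by a divisor $Z$ of Higgs bundles taken up to scale. We write
\[
X=X(C,D,\nu)=\Con\sqcup Z
\]
for the resulting complete normal variety. It depends on a generic choice of parabolic weights, which we fix arbitrarily. We assume throughout that
\begin{equation}\label{hyp}
\dim\Con\geq 6\qquad\text{and}\qquad (r,g,n)\neq(2,2,0),\,(3,1,1).
\end{equation}
Equivalently, $d\geq3$ and $(r-1)\ell\geq3$. This includes every case of dimension at least $8$, as well as rank two connections on an elliptic curve with $n\geq3$ poles.

In Section \ref{sect:parbun} we work on the stack of underlying parabolic bundles. We compute some cohomology groups of its tangent sheaf by reducing them to the cohomology of loop algebras (Proposition \ref{prop:tangent}). In Section \ref{sect:logcon} we use this computation to find the first order deformations of the pair $(X,Z)$. In Section \ref{sect:boundary} we restrict to a fibre of the Hitchin map and show that $Z$ survives in every deformation of $X$. Together these steps give our main result (cf.\ Theorem \ref{thm:main}):

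\begin{thmintro}\label{intro:main}
Every small deformation of $X(C,D,\nu)$ is of the form $X(C',D',\nu')$. More precisely, the family obtained by varying $(C,D,\nu)$ is the universal deformation of the compact complex space $X$. In particular, the Kuranishi space of $X$ is smooth of dimension $3g-3+nr$.
\end{thmintro}

The deformations are not required to preserve the boundary, the symplectic form or the type of the singularities. The theorem says that they do.

In Section \ref{sect:symp} we turn to the symplectic structure. We show that $X$ determines both $Z$ and, up to a scalar, the symplectic form. It therefore makes sense to speak of a \emph{Hamiltonian system} on a deformation of $X$. This is a lift of the vector fields of the base to the complement of the boundary, which is meromorphic along the boundary and preserves the symplectic form of the fibres up to scalars. We classify these systems (cf.\ Theorem \ref{thm:iso}):

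\begin{thmintro}\label{intro:iso}
A deformation of $X$ over a smooth germ carries a Hamiltonian system if and only if $\nu$ is constant along it. The system is then unique, and it is the isomonodromy system.
\end{thmintro}

Thus one abstract variety $X$ determines the independent variables of the isomonodromy equations, their parameters, and the equations themselves.

For surfaces, statements of this kind are the basis of the geometric theory of the Painlev\'e equations. Okamoto \cite{Okamoto} constructed the spaces of initial conditions and Sakai \cite{Sakai} classified them. Saito, Takebe and Terajima \cite{STT} derived the equations from the deformation theory of a surface with its anticanonical boundary. Inaba, Iwasaki and Saito \cite{IIS} identified the surface of Painlev\'e VI with a moduli space of connections, and constructed its higher dimensional analogues; see \cite{Inaba} for arbitrary genus and rank. Recently, Komyo \cite{Komyo2} derived the Garnier system from the Kodaira--Spencer class of the pointed line. There the family of curves is given in advance, whereas here it has to be found from $X$.

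Our starting point was the work of Fassarella, Loray and Muniz \cite{FLM} on the case $r=2$, $g=1$. They show that the main affine chart of $\Con$ is a product of affine quadrics, the same for all $(C,D,\nu)$. They compactify this chart by $\lambda$-connections, study how the boundary depends on $\nu$, and ask whether $\Con$ remembers $(C,D)$. The uniqueness in Theorem \ref{intro:main} is an infinitesimal answer for the compactified space. The harder half is the converse, that $X$ has no other moduli.

The model for Theorem \ref{intro:main} is the theorem of Narasimhan and Ramanan \cite{NR} on moduli of vector bundles; see also \cite{Faltings,BP}. For connections two further things could go wrong. First, the cotangent bundle of the moduli of vector bundles has $g$ deformations of its own, as Biswas \cite{Biswas} showed for $n=0$. Second, the boundary divisor might disappear, as happens for Okamoto's surfaces. Some restriction like \eqref{hyp} is needed: for $(r,g,n)=(2,1,1)$ the space $\Con$ is a Painlev\'e VI surface \cite{Loray,FLM}, and these depend on five parameters instead of two. We do not treat dimension four or the two cases excluded in \eqref{hyp}, and we make no claim about special fibres of large deformations.

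\begin{remark}[Notation and conventions]\label{rem:not}
We put $\Theta=T_C(-D)$, a line bundle of degree $-\ell<0$. We write $\fg=\mathfrak{sl}_r$, and $\fh,\mathfrak n\subset\fg$ for the diagonal and strictly upper triangular matrices. The two projections of a product are $p$ and $q$, and pull-backs by them are omitted. A subscript $m$ on a $\Gm$-module denotes the part of weight $m$.

We often use the following \emph{depth bound}. If a closed subset of codimension at least $c$ is removed from a Cohen--Macaulay stack, then restriction on $H^i$ is bijective for $i\leq c-2$ and injective for $i=c-1$. This holds for vector bundles, and for complexes of vector bundles in non-negative degrees.
\end{remark}

\section{Parabolic vector bundles}\label{sect:parbun}

Let $\cB$ be the stack of rank $r$ bundles $E$ with an isomorphism $\det E\simeq\Lambda$ and full flags over $D$. It is smooth and irreducible of dimension $d$. On $\cB\times C$, let $\cP$ be the vector bundle of traceless endomorphisms preserving the flags. Let $\cQ$ be the bundle of traceless Higgs fields with simple poles on $D$ and strictly triangular residues. The trace identifies $\cQ$ with $\cP^\vee\otimes\Omega^1_C$, and we have an exact sequence
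\begin{equation}\label{eq:PQ}
0\longrightarrow\cQ\longrightarrow\cP\otimes\Omega^1_C(D)\longrightarrow\fh\otimes\cO_{\cB\times D}\longrightarrow0 .
\end{equation}

\begin{lemma}\label{lem:finite}
The general point of $\cB$ is a simple parabolic bundle, and $H^*(\cB,\cO)=\CC$. For a vector bundle on the product of $\cB$ with a smooth variety, the sheaves $R^jq_*$ can be computed, in any bounded range of degrees, after replacing $\cB$ by a smooth proper Deligne--Mumford stack.
\end{lemma}

\begin{proof}
Give the flags the weights $0,\frac1r,\dots,\frac{r-1}r$, and let $\mu$ be the parabolic slope. For a subbundle $F\subset E$ of rank $k$, Riemann--Roch for the sheaf of parabolic morphisms reads
\[
\chi\bigl(\mathcal Hom(F,E/F)\bigr)=k(r-k)\bigl(\mu(E/F)-\mu(F)-\ell/2\bigr).
\]
The pairs $F\subset E$ with given degree and given position with respect to the flags form a smooth stack of dimension $d+\chi(\mathcal Hom(F,E/F))$. Hence the non-stable locus has codimension at least $(r-1)\ell/2>0$. In particular the general bundle is simple.

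Now add flags at many further points. The new stack is fibred over $\cB$ in products of flag varieties, so cohomology is unchanged, while $\ell$ becomes as large as we like. After a small generic change of the weights, its stable locus is a $\boldsymbol\mu_r$-gerbe over a smooth projective rational variety \cite{BY}. The complement has large codimension, and we apply the depth bound.
\end{proof}

These direct images are therefore coherent and satisfy the theorem on formal functions. Moreover $p_*\cP=0$, so the tangent sheaf of $\cB$ is
\[
\cT=R^1p_*\cP=Rp_*\cP[1].
\]
By Serre duality, its sections are the linear functions of a Higgs field. The universal Higgs field is thus a section $\Phi$ of $\cT\otimes\cQ$. The goal of this section is to compute $R^jq_*(\cT\otimes\cQ)$ for $j=0,1$.

\subsection{Reduction to loop algebras}
Let $z$ be a local coordinate at $y\in C$. Let $K_y$ be the group $\mathrm{SL}_r(\CC[[z]])$ if $y\notin D$, and its Iwahori subgroup if $y\in D$. Its pro-unipotent radical has Lie algebra
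\[
\fu=z\fg[[z]]\quad(y\notin D),\qquad \fu=\mathfrak n+z\fg[[z]]\quad(y\in D).
\]
The cohomology of $K_y$ is computed by the continuous cochains on $\fu$ that are invariant under $\mathrm{SL}_r$ in the first case, and under the diagonal torus in the second. All cochains below are of this kind. For $y\in D$, the algebra $\fu$ is topologically generated by
\[
e_0=zE_{r1},\qquad e_i=E_{i,i+1}\quad(0<i<r).
\]
We read these indices modulo $r$ and call $\alpha_i$ the root of $e_i$, so that $\sum\alpha_i=0$.

We use the following cases of the theorem of Garland and Lepowsky \cite{GL}.
\begin{enumerate}
\item[(a)] Let $y\in D$. For a character $\beta$, the space $H^*(K_y,\CC_\beta)$ vanishes unless $\rho-\beta=w\rho$, where $\rho$ is the half sum of the positive roots and $w$ lies in the affine Weyl group acting at level $r$. In that case it is a line, placed in degree equal to the length of $w$. Thus $\beta=0$ contributes in degree $0$ and each $\alpha_i$ in degree $1$. No other root contributes, since the coordinates of $\rho-\beta$ must be distinct modulo $r$.
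\item[(b)] Let $y\notin D$. Then $H^*(K_y,\fg)$ is a line placed in degree $1$, and $H^1(\fu)=(z\fg)^\vee$. For the grading with $\deg z=1$, the space $H^2(\fu)$ is homogeneous of degree $-2$ if $r\geq3$, and of degree $-3$ if $r=2$.
\end{enumerate}

Let $K$ be the product of the groups $K_y$ at finitely many distinct points. Restriction to the formal discs gives a morphism $\cB\to BK$. So a finite dimensional algebraic $K$-module $W$ defines a vector bundle $\cW$ on $\cB$. The next statement is the level zero case of Teleman's Borel--Weil--Bott theory \cite{Teleman}. We include a proof, by Demazure's method \cite{Demazure}.

\begin{prop}\label{prop:teleman}
The pull-back $H^*(K,W)\to H^*(\cB,\cW)$ is an isomorphism.
\end{prop}

\begin{proof}
Adding flags changes neither side, so we may assume that every $K_y$ is an Iwahori group. By the five lemma, we may assume that $W$ is a character.

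Fix $y$. Forgetting the $i$-th lattice in the periodic chain defined by the flag gives a $\mathbb P^1$-bundle $f_i$ with total space $\cB$, for each $i\in\mathbb Z/r$. It is pulled back from $BK_y\to BP_i$, where $P_i$ is a minimal parahoric subgroup. Let $m_i$ be the degree of $\cW$ on its fibres. If $m_i\geq-1$, then
\[
Rf_{i*}\cW\simeq Rf_{i*}\bigl(\cW\otimes\omega_{f_i}^{m_i+1}\bigr)[1],
\]
compatibly with the pull-back. So the assertion is invariant under these reflections of $W$. They generate the affine Weyl group, with fundamental domain $\{m_i\geq-1\text{ for all }i\}$. If some $m_i$ equals $-1$, both sides vanish. Otherwise $\sum m_i=0$ forces the character to be trivial on $K_y$. We are reduced to $W=\CC$, where we apply (a) and Lemma \ref{lem:finite}.
\end{proof}

Let $\kappa\in H^1(\cB\times C,\cP\otimes\Omega^1_C(D))$ be the Atiyah class. It is the obstruction to giving the universal projective bundle a logarithmic connection along $C$ that preserves the flags. On the infinitesimal neighbourhoods of $y$ it comes from the cocycle $k\mapsto dk\,k^{-1}$ of $K_y$, that is, from the cocycle $u\mapsto du$ of $\fu$. We ignore overall signs, which play no role.

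\begin{lemma}\label{lem:kappa}
The class $\kappa$ gives an isomorphism $\Theta[-1]\simeq Rq_*\cP$. For a $K_y$-module $W$, it gives isomorphisms
\[
\Theta\otimes H^{j-1}(K_y,W)\simeq R^jq_*(\cP\otimes\cW)\qquad\text{over }C\setminus\{y\}.
\]
\end{lemma}

\begin{proof}
By coherence we may check this on the fibre at each $x\in C$. By Proposition \ref{prop:teleman} and the K\"unneth formula, it suffices to show that $H^*(K_x,\cP_x)$ is the line spanned by $\kappa$. For $x\notin D$ this is (b).

For $x\in D$, the weights of $\cP_x$ are those of $\fg$. By (a), its cohomology lies in degrees $0$ and $1$, with $h^1-h^0=r-(r-1)=1$. No non-zero element of $\fh$ commutes with all the $e_i$, so $h^0=0$. A coboundary sends $e_i$ to $c_ie_i$ with $\sum c_i=0$. For the cocycle $u\mapsto z\partial_zu$ this sum is $1$, so its class is non-zero.
\end{proof}

\subsection{The tangent sheaf twisted at one point}
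Fix $y\in C$ and write $K=K_y$. Let $\fq$ be the completed stalk of $\cQ$ at $y$. Dropping the factor $dz$ or $dz/z$, we have $\fq=\fg[[z]]$ for $y\notin D$ and $\fq=\fu$ for $y\in D$. We take $W=\fq/z\fq$, so that $\cW=\cQ|_{\cB\times y}$. Note that $W^K=0$ for $y\notin D$, and $W^K=z\fh$ for $y\in D$.

The residue pairing identifies the polar parts of sections of $\cP$ at $y$ with the continuous dual of $\fq$. Tensor the sequence $0\to\cP\to\cP(my)\to\cP(my)/\cP\to0$ with $\cW$, take cohomology on $\cB\times C$, and let $m\to\infty$. Writing $\Gamma=H^0(C\setminus\{y\},\Theta)$, we get from Lemma \ref{lem:kappa} an exact sequence
\begin{multline}\label{eq:local}
0\longrightarrow\Hom_K(\fq,W)\longrightarrow H^0(\cB,\cT\otimes\cW)\longrightarrow\Gamma\otimes W^K\\
\stackrel{\partial}{\longrightarrow}H^1\bigl(K,\Hom(\fq,W)\bigr)\longrightarrow H^1(\cB,\cT\otimes\cW).
\end{multline}
The first map sends the projection $\fq\to W$ to $\Phi(y)$. The map $\partial$ takes the polar part of the product with $\kappa$. Explicitly, let $y\in D$ and write an element of $\Gamma\otimes W^K$ near $y$ as $s(z)\,z\partial_z$, with $s\in W^K((z))$. Its image is the class of the cocycle
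\begin{equation}\label{eq:partial}
c(u)u'=\Res\bigl(s\,\tr(u'\,du)\bigr),\qquad u,u'\in\fu .
\end{equation}

For $y\in D$ we will detect cocycles by their symmetric part $c^+(u,u')=c(u)u'+c(u')u$. The coboundary of $f\colon\fu\to W$ is $(\delta f)(u)u'=[u,fu']-f[u,u']$, so
\begin{equation}\label{eq:sym}
(\delta f)^+(u,u')=[u,fu']+[u',fu].
\end{equation}
Invariance under the torus gives $fe_i=a_ie_i$ for some scalars $a_i$. If $r\geq3$, then $e_{i+1}e_i=0$ and $e_ie_{i+1}$ is a non-zero root vector in $W$. In that case
\begin{equation}\label{eq:symei}
(\delta f)^+(e_i,e_{i+1})=(a_{i+1}-a_i)\,e_ie_{i+1}.
\end{equation}

\begin{lemma}\label{lem:h0}
For every $y\in C$, the space $H^0(\cB,\cT\otimes\cW)$ is the line spanned by $\Phi(y)$.
\end{lemma}

\begin{proof}
If $y\notin D$, a $K$-linear map $\fg[[z]]\to\fg$ kills $z\fg[[z]]=[\fu,\fg[[z]]]$. It is therefore a multiple of the projection. As $W^K=0$, we are done.

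Let $y\in D$. A $K$-linear map $f\colon\fu\to W$ is determined by the scalars $a_i$. These are all equal by \eqref{eq:sym}, because $[e_i,e_{i+1}]\neq0$ in $W$, also when $r=2$. It remains to prove that $\partial$ is injective. Suppose that the cocycle \eqref{eq:partial} equals $\delta f$. It takes values in $W^K$, so $f$ is $\fu$-linear modulo $W^K$. Moreover
\[
c^+(u,u')=\Res\bigl(s\,d\tr(uu')\bigr).
\]

Assume $r\geq3$. Then \eqref{eq:symei} shows that the $a_i$ are equal. Subtracting a multiple of the projection, we may assume that they vanish. Since the $e_i$ generate $\fu$, the map $f$ takes values in $W^K$, and $c^+=0$ by \eqref{eq:sym}. The function $\tr(uu')$ can be any $z^k$ with $k\geq1$. Hence $s$ has no pole, and our element lies in $H^0(C,\Theta)\otimes W^K=0$.

Assume $r=2$. Then $\fu$ acts trivially on $W/W^K$, so $f$ sends $[\fu,\fu]$ into $W^K$. Hence $c^+$ vanishes on pairs of elements of $z\fh[[z]]\subset[\fu,\fu]$. For these, $\tr(uu')$ can be any $z^k$ with $k\geq2$. So $s$ has at most a simple pole, and we conclude because $\deg\Theta(y)=1-\ell<0$.
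\end{proof}

\begin{lemma}\label{lem:h1}
For $y\notin D$, the space $H^1(\cB,\cT\otimes\cW)$ has dimension $0$ if $r=2$, and $1$ if $r\geq3$.
\end{lemma}

\begin{proof}
Here $W=\fg$. Put $\mathcal R^j=R^jq_*(\cP\otimes\cW)$. Cup product of $\kappa$ with the generator of $H^1(K,\fg)$ gives a map $\Theta\to\mathcal R^2$. By Lemma \ref{lem:kappa} it is an isomorphism away from $y$, and the other $\mathcal R^j$ are supported at $y$. In particular $\mathcal R^0$, being torsion free, vanishes, and
\[
H^1(\cB,\cT\otimes\cW)=H^0(C,\mathcal R^2).
\]

The completed stalk of $\mathcal R^j$ at $y$ is $R^j=\varprojlim_k H^j(K,(\fg[z]/z^k)\otimes\fg)$. Rescaling $z$ acts on it, so it is a finite sum of cyclic $\CC[[z]]$-modules with homogeneous generators. We have exact sequences
\[
0\longrightarrow R^j/zR^j\longrightarrow H^j(K,\fg\otimes\fg)\longrightarrow\ker\bigl(z\colon R^{j+1}\to R^{j+1}\bigr)\longrightarrow0 .
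\]
The first map preserves degrees and the second lowers them by one. The middle term is $(H^j(\fu)\otimes\fg\otimes\fg)^{\mathrm{SL}_r}$, which we read from (b). Let $m=\dim(\fg^{\otimes3})^{\mathrm{SL}_r}$, so $m=1$ for $r=2$ and $m=2$ for $r\geq3$.

For $j=0$ we find that the kernel of $z$ on $R^1$ is a line of degree $-1$. For $j=1$ we find that the torsion module $R^1$ is generated in degree $-1$. Hence $R^1=\CC$, and the kernel of $z$ on $R^2$ has dimension $m-1$ and degree $-2$. For $j=2$ we find that $R^2$ is generated in degree $-2$ if $r\geq3$, and in degree $-3$ if $r=2$. In both cases the torsion of $R^2$ has length $m-1$.

Finally, the image of $\partial_z$ in $R^2$ is a non-torsion element of degree $-2$. So the quotient of $\mathcal R^2$ by its torsion is $\Theta$ if $r\geq3$, and $\Theta(y)$ if $r=2$. It has negative degree. Therefore $h^0(\mathcal R^2)=m-1$.
\end{proof}

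The extra class for $r\geq3$ comes from the traceless anticommutator
\[
A\circ B=AB+BA-\tfrac2r\tr(AB),
\]
which maps $\cP\otimes\cQ$ to $\cQ$.

\begin{lemma}\label{lem:anti}
Let $r\geq3$, and let $v$ generate $\Theta$ near $y$. Then $\kappa(v)\circ\Phi(y)$ is non-zero in $H^1(\cB,\cT\otimes\cW)$, for every $y\in C$.
\end{lemma}

\begin{proof}
In \eqref{eq:local}, this class is the image of the cocycle $c(u)u'=v(u)\circ u'$. We must show that the class of $c$ is not in the image of $\partial$.

If $y\notin D$, this image is zero. Take $v=\partial_z$. Then $c(zA)B=A\circ B$ for $A,B\in\fg$, which is symmetric and non-zero. For a coboundary, the same expression is a multiple of $[A,B]$.

If $y\in D$, take $v=z\partial_z$. For any cochain, add up over $i\in\mathbb Z/r$ the coefficients of $e_ie_{i+1}$ in the value of its symmetric part at $(e_i,e_{i+1})$. This sum vanishes on coboundaries by \eqref{eq:symei}. It vanishes on the cocycles \eqref{eq:partial}, whose values lie in $z\fh$. For $c$ it equals $2$, since $v(e_0)=e_0$ and $v(e_i)=0$ for $i\neq0$.
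\end{proof}

\begin{prop}\label{prop:tangent}
We have $q_*(\cT\otimes\cQ)=\cO_C\cdot\Phi$. The sheaf $R^1q_*(\cT\otimes\cQ)$ is zero for $r=2$, and isomorphic to $\Theta$ for $r\geq3$. In particular it has no non-zero global section.
\end{prop}

\begin{proof}
The sheaves $\mathcal G^j=R^jq_*(\cT\otimes\cQ)$ are coherent, by Lemma \ref{lem:finite} applied to $\cB\times C\times C$. For each $y$ we have
\[
0\longrightarrow\mathcal G^j|_y\longrightarrow H^j(\cB,\cT\otimes\cW)\longrightarrow\mathrm{Tor}_1(\mathcal G^{j+1},\CC_y)\longrightarrow0 .
\]
By Lemma \ref{lem:h0}, $\mathcal G^0$ is freely generated by $\Phi$ and $\mathcal G^1$ is locally free. By Lemma \ref{lem:h1}, $\mathcal G^1$ is zero for $r=2$ and has rank at most one for $r\geq3$. In the latter case the map $\Theta\to\mathcal G^1$, $v\mapsto\kappa(v)\circ\Phi$, vanishes nowhere by Lemma \ref{lem:anti}.
\end{proof}

\section{Logarithmic connections}\label{sect:logcon}

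\subsection{The stack of \texorpdfstring{$\lambda$}{lambda}-connections}
For $\lambda\in\CC$, a $\lambda$-connection on $\mathbb P(E)$ is locally $\lambda d+A$, with $A$ traceless. We ask that $A$ have simple poles on $D$, with residues preserving the flags and having diagonals $\lambda\nu_i$. Let $\sHod\to\mathbb A^1$ be the stack of these objects, and let $\sHig$ be its fibre over $\lambda=0$. The group $\Gm$ acts by rescaling, and $\lambda$ has weight one.

Locally on $\cB$, represent $Rp_*\cQ$ by a map of vector bundles $F^0\to F^1$, whose ranks differ by $d$. Then $\sHod$ is the kernel of a map $F^0\oplus\cO\to F^1$, whose second component is the obstruction to the existence of a connection. Thus $\sHod$ is affine over $\cB$. Its functions have non-negative weights, and those of weight zero form $\cO_\cB$. Since $p_*\cP=0$, the functions of weight one form an extension
\begin{equation}\label{eq:D}
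0\longrightarrow\cO_\cB\stackrel{\lambda}{\longrightarrow}\cD\longrightarrow\cT\longrightarrow0 .
\end{equation}
This is dual to the extension used in \cite[Section 4]{FLM}.

The characteristic polynomial defines the Hitchin map
\[
h\colon\sHig\longrightarrow\cA=\bigoplus_{j=2}^rH^0\bigl(C,(\Omega^1_C)^{\otimes j}((j-1)D)\bigr).
\]
The $j$-th summand has dimension $(j-1)\ell+g-1$, so $\dim\cA=d$.

\begin{lemma}\label{lem:codim}
The fibres of $h$ have dimension at most $d$. The stacks $\sHig$ and $\sHod$ are local complete intersections of dimensions $2d$ and $2d+1$. In $\sHig$, the points with reducible characteristic polynomial have codimension at least $2$, and the points with a non-scalar endomorphism have codimension at least $3$.
\end{lemma}

\begin{proof}
We first follow Ginzburg \cite{Ginzburg}. A nilpotent Higgs field is strictly triangular for some full flag of subbundles of $E$. Parabolic bundles with such a flag, of given degrees and relative positions over $D$, form a smooth stack mapping to $\cB$. The Higgs field annihilates the image of the differential of this map. There are countably many such stacks, so $h^{-1}(0)$ is isotropic and has dimension at most $d$. By rescaling and semicontinuity, the same bound holds for all fibres.

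It follows that $\dim\sHig\leq2d$, which is the dimension expected from the equations above. Hence $\sHig$ is a local complete intersection, and so is $\sHod$ along $\sHig$. Over $\lambda\neq0$ all connections are irreducible, and $\sHod$ is smooth.

Let $\cA_k\subset\cA$ be the set of polynomials that have a factor of degree $k$ over $\CC(C)$. The $j$-th coefficient of a monic factor is a section of $(\Omega^1_C(D))^{\otimes j}$, by integrality, and it vanishes on $D$. The first coefficients of the two factors are opposite holomorphic forms. Counting parameters, we find that $\cA_k$ is irreducible and
\[
\operatorname{codim}\cA_k\geq k(r-k)\ell-1\geq2 .
\]
This gives the first codimension bound.

The middle term equals $2$ only for $k\in\{1,r-1\}$ and $(r,\ell)=(2,3)$ or $(4,1)$. In the first case $g\geq1$ by \eqref{hyp}, and $\cA_k$ contains the square-free polynomials $\tau^2-a_1^2$ with $a_1\neq0$. In the second case it contains the square-free polynomials $\tau(\tau^3+a_3)$ with $a_3\neq0$. So the polynomials with a repeated factor always have codimension at least $3$.

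Suppose now that the characteristic polynomial is square-free. Then the endomorphism algebra is commutative and reduced, so a non-simple Higgs bundle splits into summands of ranks $k$ and $r-k$. Apply the first paragraph to the corresponding Levi subgroup. It shows that the split objects in a fibre of $h$ have dimension at most $d-k(r-k)\ell<d$. They lie over $\cA_k$, so they have codimension at least $3$ in $\sHig$.
\end{proof}

\subsection{The compactification}\label{subsect:comp}
Fix parabolic weights for which semistability implies stability. We recall the following facts. They hold for all values of the eigenvalues and in families of pointed curves.
\begin{itemize}
\item Stable $\lambda$-connections have a quasi-projective moduli space $\Hod$, which is smooth over $\mathbb A^1$, see \cite{Simpson,IIS,Inaba,Alfaya}. We call $\Hig$ its fibre over $0$.
\item The trace pairing defines a relative symplectic form $\omega$ on $\Hod$, of weight one, see \cite{Inaba,IK}.
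\item The map $h\colon\Hig\to\cA$ is proper \cite{Yokogawa}, and every orbit of $\Gm$ in $\Hod$ has a limit at $0$, see \cite{Simpson,Roy}.
\end{itemize}
Remove the nilpotent cone $h^{-1}(0)$ from $\Hod$ and $\Hig$, and call the results $\Hod^\circ$ and $\Hig^\circ$. By \cite[Theorem 11.2]{Simpson}, there are complete geometric quotients
\[
X=\Hod^\circ/\Gm,\qquad Z=\Hig^\circ/\Gm ,
\]
and $X\setminus Z=\Con$. We write $\fX=[\Hod^\circ/\Gm]$ for the smooth orbifold with coarse space $X$, and keep the letter $Z$ for its boundary.

The open substack of $\sHod$ corresponding to $\Hod^\circ$ is a $\boldsymbol\mu_r$-gerbe over it. The bundles $\cP$ and $\cQ$ descend and have the same cohomology on both, so we do not distinguish the two. Let $\Trel$ be the relative tangent bundle of $\Hod\to\mathbb A^1$.

\begin{lemma}\label{lem:stack}
For $i=0,1$ we have
\[
H^i(\Hod^\circ,\Trel)_0=\mathbb H^{i+1}\bigl(\cB\times C,\ \cP\to\cD\otimes\cQ\bigr),
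\]
where the complex is placed in degrees $0$ and $1$. Moreover, every vector field of weight $\leq0$ on $\Hig^\circ$ is a multiple of the generator $\eu$ of the action of $\Gm$.
\end{lemma}

\begin{proof}
Consider the deformation complex $\nabla\colon\cP\to\cQ$ on $\sHod\times C$. Its direct image on $\sHod$ is perfect, with amplitude in $[0,2]$. At a simple object its $\mathbb H^0$ vanishes, and so does its $\mathbb H^2$ by duality. Thus the simple locus is smooth over $\mathbb A^1$, and there the direct image is the relative tangent bundle, placed in degree $1$.

By Lemma \ref{lem:codim}, the non-simple locus has codimension at least $4$ in the Cohen--Macaulay stack $\sHod$. Removing it does not change $\mathbb H^1$ or $\mathbb H^2$. Next, a Higgs field with irreducible characteristic polynomial is stable and not nilpotent. So $\Hod^\circ$ has a complement of codimension at least $3$ in the simple locus. Removing this complement does not change $H^0$ or $H^1$ of the relative tangent bundle. Hence
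\[
H^i(\Hod^\circ,\Trel)=\mathbb H^{i+1}(\sHod\times C,\ \cP\to\cQ),\qquad i=0,1.
\]
We push forward to $\cB\times C$. As $\nabla$ raises the weight of functions by one, the invariant part of the complex is $\cP\to\cD\otimes\cQ$.

On $\sHig$ the codimensions are smaller by one, so the same argument works for $i=0$. Vector fields of weight $0$ on $\Hig^\circ$ form $\mathbb H^1(\cP\to\cT\otimes\cQ)$. This is $\CC\Phi$, by Lemma \ref{lem:kappa} and Proposition \ref{prop:tangent}. Those of weight $-1$ form $H^0(\cB\times C,\cQ)=0$, and in lower weights the complex is zero.
\end{proof}

\begin{lemma}\label{lem:DQ}
We have $q_*(\cD\otimes\cQ)=0$ and $\dim H^1(\cB\times C,\cD\otimes\cQ)=n(r-1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:PQ} and Lemmas \ref{lem:finite} and \ref{lem:kappa}, we have $q_*\cQ=0$ and an exact sequence
\begin{equation}\label{eq:R1Q}
0\longrightarrow\fh\otimes\cO_D\longrightarrow R^1q_*\cQ\longrightarrow\cO_C\cdot\kappa\longrightarrow0 .
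\end{equation}
Now tensor \eqref{eq:D} with $\cQ$. By Proposition \ref{prop:tangent} we get
\[
0\to q_*(\cD\otimes\cQ)\to\cO_C\cdot\Phi\to R^1q_*\cQ\to R^1q_*(\cD\otimes\cQ)\to R^1q_*(\cT\otimes\cQ).
\]
To compute the connecting map, choose local connections $\nabla_a$ on $\cB\times C$ with eigenvalues $\nu$. If $\nabla$ is the universal $\lambda$-connection, the sections $\nabla-\lambda\nabla_a$ of $\cD\otimes\cQ$ lift $\Phi$. So $\Phi$ is sent to the class of $\{\nabla_a-\nabla_b\}$, which maps to $\kappa$ in \eqref{eq:R1Q}. Thus the connecting map is injective, with cokernel $\fh\otimes\cO_D$. As $R^1q_*(\cT\otimes\cQ)$ has no sections, the Leray spectral sequence gives the result.
\end{proof}

\begin{remark}
Proposition \ref{prop:tangent} gives $H^1(\cB\times C,\cT\otimes\cQ)=H^1(C,\cO_C)$, in agreement with \cite{Biswas}. These classes deform the cotangent sheaf of $\cB$ by twisting $\Omega^1_C$ with a line bundle of degree zero. The proof above shows that none of them extends to $\lambda$-connections.
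\end{remark}

\subsection{Varying the curve and the eigenvalues}
Let $(S,0)$ be the product of the Kuranishi space of $(C,D)$ with a small neighbourhood of $\nu$ in $\fh^n$. It is smooth of dimension
\[
3g-3+n+n(r-1)=3g-3+nr .
\]
We extend $\Lambda$ to the family of curves. The choice does not matter, since two extensions differ by an $r$-th power. The spaces $\Hod^\circ$ form a smooth $\Gm$-equivariant family over $S\times\mathbb A^1$.

\begin{prop}\label{prop:KS}
We have $H^0(\Hod^\circ,\Trel)_0=0$, and the Kodaira--Spencer map
\[
T_0S=H^1(C,\Theta)\oplus\fh^n\longrightarrow H^1(\Hod^\circ,\Trel)_0
\]
is an isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{lem:kappa}, $H^j(\cB\times C,\cP)$ vanishes for $j\leq1$, and cup product with $\kappa$ identifies it with $H^1(C,\Theta)$ for $j=2$. Lemmas \ref{lem:stack} and \ref{lem:DQ} then give the first assertion and an exact sequence
\[
0\longrightarrow H^1(\cB\times C,\cD\otimes\cQ)\longrightarrow H^1(\Hod^\circ,\Trel)_0\longrightarrow H^1(C,\Theta).
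\]
So the target has dimension at most $\dim S$, and it suffices to prove injectivity.

Let $(\xi,\nu')$ be in the kernel, and let $(C_\epsilon,D_\epsilon)$ be the first order deformation defined by $\xi$. The corresponding deformation of $\Hod^\circ$ over $\mathbb A^1$ is equivariantly trivial. Hence the universal projective bundle, with its flags and its $\lambda$-connection, extends equivariantly to $\Hod^\circ\times C_\epsilon$, with eigenvalues $\lambda(\nu+\epsilon\nu')$.

By the depth bound, the map $H^j(\cB\times C,\cP)\to H^j(\Hod^\circ\times C,\cP)_0$ is bijective for $j=1$ and injective for $j=2$. The obstruction to extending the bundle with its flags is $\xi\cup\kappa$. Therefore $\xi=0$. The extension of the bundle is then trivial, as the group for $j=1$ vanishes.

The coefficient of $\epsilon$ in the connection is now a section of weight one of $\cP\otimes\Omega^1_C(D)$, whose residues have diagonals $\lambda\nu'$. It extends to $\sHod\times C$, so it is a section of
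\[
\cD\otimes\cP\otimes\Omega^1_C(D)\subset\cD\otimes\cQ(D)
\]
on $\cB\times C$. This section vanishes by Lemma \ref{lem:DQ}. Thus $\nu'=0$.
\end{proof}

\section{The boundary divisor}\label{sect:boundary}

The pull-back of $T_\fX$ to $\Hod^\circ$ is $T_{\Hod}/\cO\cdot\eu$. Since $\eu(\lambda)=\lambda$, the pull-back of $T_\fX(-\log Z)$ is $\Trel$. So Proposition \ref{prop:KS} describes the first order deformations of the pair $(\fX,Z)$. We now show that $\fX$ has no others.

The line bundle $(\Omega^1_C)^{\otimes r}((r-1)D)$ has degree at least $2g+1$, so it has a section $a_r$ with simple zeros, all outside $D$. The spectral curve $\tau^r+a_r=0$ is smooth, and hence so is the spectral curve $\pi\colon\Sigma\to C$ of a general $a\in\cA$. Over such an $a$ the residues are regular nilpotent, so they determine the flags. By \cite{BNR}, the fibre
\[
A=h^{-1}(a)=\{L\in\Pic(\Sigma)\mid\det\pi_*L\simeq\Lambda\}
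\]
is a torsor under the Prym variety of $\pi$, an abelian variety of dimension $d$. Every component of $\Hig$ dominates $\cA$ by Lemma \ref{lem:codim}, so $\Hig$ is irreducible. So is $X$, since every component of $\Hod$ meets $\Hig$.

The normal bundle of $A$ in $\Hod$ is an extension
\begin{equation}\label{eq:normal}
0\longrightarrow\cO_A\otimes T_a\cA\longrightarrow N_{A/\Hod}\stackrel{d\lambda}{\longrightarrow}\cO_A\longrightarrow0 .
\end{equation}
We view its class as a linear map $\sigma\colon T_a^*\cA\to H^1(A,\cO_A)$. The next lemma reflects the known relation between connections and the determinant line bundle, see \cite{Faltings}. We give a direct proof.

\begin{lemma}\label{lem:sigma}
The map $\sigma$ is an isomorphism.
\end{lemma}

\begin{proof}
Both sides have dimension $d$, so we prove surjectivity. Let $\Delta\subset C\setminus D$ be a disc over which $\pi$ is unramified. Choose two sheets $x_1,x_2\colon\Delta\to\Sigma$. They give eigenlines $L_1,L_2$ of the Higgs field. The line bundle $M=L_1\otimes L_2^{-1}$ is well defined on $A\times\Delta$. The difference $\eta$ of the two eigenvalues is a $1$-form on $\Delta$ which depends only on $a$.

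Take a tangent vector $w$ to $\Hod$ at a point of $A$, and put $s=d\lambda(w)$. It is an $s\epsilon$-connection over $\CC[\epsilon]/\epsilon^2$. The eigenvalues are distinct on $\Delta$, so $L_1$ and $L_2$ extend uniquely to invariant lines. The induced operator on the extension of $M$ is $\eta+\epsilon\nabla_w$, where $\nabla_w$ is an $s$-connection on $M$ along $\Delta$. It depends linearly on $w$. For $s=0$ it is the derivative of $\eta$ in the direction $dh(w)$.

So local splittings of \eqref{eq:normal} give local connections on $M$ along $\Delta$, which differ by variations of $\eta$. It follows that, for $x\in\Delta$, the map $\sigma$ sends the covector $d_a\eta(x)$ to the Atiyah class of $M$ along $\Delta$ at $x$. This class is the derivative of
\[
\Delta\longrightarrow\Jac(\Sigma)\longrightarrow\Pic^0(A),\qquad x\longmapsto\cO_\Sigma\bigl(x_1(x)-x_2(x)\bigr)\longmapsto M|_{A\times x}.
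\]
Here the second map is dual to the inclusion of the Prym variety. It is surjective and kills $\pi^*\Jac(C)$.

A linear form on $H^1(A,\cO_A)$ is therefore a holomorphic $1$-form on $\Sigma$ with trace zero. If it annihilates the image of $\sigma$, it takes the same value on any two sheets over $\Delta$. Having trace zero, it vanishes.
\end{proof}

\begin{lemma}\label{lem:persist}
The map $H^i(\fX,T_\fX(-\log Z))\to H^i(\fX,T_\fX)$ is an isomorphism for $i=0,1$.
\end{lemma}

\begin{proof}
The quotient of the two sheaves is the normal bundle $N_Z$, and $H^i(Z,N_Z)=H^i(\Hig^\circ,\cO)_1$. For $i=0$, the depth bound and Lemma \ref{lem:kappa} identify this with $H^0(\cB,\cT)=H^0(C,\Theta)=0$. It remains to show that any class $\beta\in H^1(\Hig^\circ,\cO)$ coming from $H^1(\fX,T_\fX)$ is zero.

Restrict to a general fibre $A$. Then $\beta|_A$ lifts to $H^1(A,N_{A/\Hod}/\cO\cdot\eu)$. By \eqref{eq:normal}, this means that
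\[
\beta|_A\wedge\sigma(\varphi)=0\quad\text{in}\quad H^2(A,\cO_A)={\textstyle\bigwedge^2}H^1(A,\cO_A)
\]
for every $\varphi\in T^*_a\cA$ vanishing on $dh(\eu)$. By Lemma \ref{lem:sigma}, these classes $\sigma(\varphi)$ span a space of dimension $d-1\geq2$. Hence $\beta|_A=0$.

The nilpotent cone has codimension at least $d\geq3$ in $\Hig$. So $\beta$ is a section of $R^1h_*\cO_{\Hig}$ over the affine space $\cA$, and it vanishes at the general point. The canonical bundle of $\Hig$ is trivial, so this sheaf is torsion free by Koll\'ar's theorem \cite[Theorem 2.1]{Kollar}. Therefore $\beta=0$.
\end{proof}

Taking invariants under $\Gm$ preserves flatness and commutes with base change. So the varieties $X(C',D',\nu')$ form a proper flat family over $S$.

\begin{thm}\label{thm:main}
The family of the varieties $X(C',D',\nu')$ over $(S,0)$ is the universal deformation of $X$.
\end{thm}

\begin{proof}
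The fixed points in $\Hod^\circ$ of an element $t\neq1$ of $\Gm$ lie in $\Hig$. They form an isotropic submanifold, because $t^*\omega=t\omega$. So the non-free locus has codimension at least $d+1\geq4$. Let $X'$ be the free locus, which is open in both $X$ and $\fX$.

The variety $X$ has quotient singularities, hence is Cohen--Macaulay. As in \cite{Schlessinger}, depth gives
\[
\mathrm{Ext}^i(\Omega^1_X,\cO_X)=H^i(X',T_{X'})=H^i(\fX,T_\fX),\qquad i=0,1 .
\]
These identifications are restrictions to $X'$, so they respect Kodaira--Spencer classes. By Lemma \ref{lem:persist} and Proposition \ref{prop:KS}, $X$ has no vector fields, and $T_0S$ maps isomorphically onto its space of first order deformations.

By \cite{Grauert}, $X$ has a Kuranishi family, which is universal because there are no vector fields. The classifying map from $(S,0)$ to its base is bijective on Zariski tangent spaces. Since $S$ is smooth, it is an isomorphism of germs.
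\end{proof}

\begin{cor}
If $X$ is a fibre of a proper flat algebraic family over an irreducible variety, then the very general fibre is of the form $X(C',D',\nu')$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main} and Artin approximation, over an \'etale neighbourhood of the given point the family comes from an algebraic family of data $(C',D',\nu')$. The genericity condition on $\nu'$ holds at that point, so it fails only on countably many proper closed subsets.
\end{proof}

\section{Symplectic structure and isomonodromy}\label{sect:symp}

Sections of $\Omega^2_\fX(\log Z)(Z)$ are the relative $2$-forms of weight one on $\Hod^\circ$. The symplectic form $\omega$ is one of them. We first check that $Z$ and $\omega$ can be read from $X$. Let $\Hod^{(1)}\subset\Hod^\circ$ be the subscheme defined by $\lambda^2=0$.

\begin{lemma}\label{lem:functions}
Every function on $\Hod^{(1)}$ is constant on $\Hig^\circ$.
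\end{lemma}

\begin{proof}
Such a function $f$ is constant on a general fibre $A$. So $df$ is a section of the dual of $N_{A/\Hod}$. Its restriction to $\cO_A\otimes T_a\cA$ is then a covector killed by $\sigma$, which is zero by Lemma \ref{lem:sigma}. Hence the differential of $f|_{\Hig^\circ}$ vanishes on a dense open set.
\end{proof}

\begin{prop}\label{prop:intrinsic}
The only effective anticanonical divisor on $X$ is $(d+1)Z$. Every closed form in $H^0(\fX,\Omega^2_\fX(\log Z)(Z))$ is a multiple of $\omega$.
\end{prop}

\begin{proof}
The form $\omega^d$ trivializes $K_\fX((d+1)Z)$. So the first assertion follows if regular functions on $\Con$ are constant, a property studied in \cite{Arinkin,BIKS}. A non-constant function $f$ would have a pole of some order $k\geq1$ along $Z$. Then $\lambda^kf$ would restrict to a non-zero function of weight $k$ on $\Hig^\circ$, contradicting Lemma \ref{lem:functions}.

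Let $\beta$ be a closed $2$-form of weight $m\leq1$ on $\Hig^\circ$. Write $\iota_\eu\beta=\iota_v\omega$, where $v$ is a vector field of weight $m-1$. By Lemma \ref{lem:stack}, $v$ is a multiple of $\eu$ if $m=1$, and zero if $m\leq0$. Cartan's formula $m\beta=d\iota_\eu\beta$ gives $\beta\in\CC\omega$ if $m=1$, and $\beta=0$ if $m<0$.

If $m=0$, then $\beta$ descends to a holomorphic form on the compact orbifold $Z$. Now $Z$ is birational to the projectivized cotangent bundle of the space of simple parabolic bundles. That space is unirational, by the proof of Lemma \ref{lem:finite}. So $Z$ is unirational, and again $\beta=0$.

Given a closed relative form of weight one on $\Hod^\circ$, subtract a multiple of $\omega$ so that it vanishes on $\Hig^\circ$. If the result were non-zero, its leading coefficient in $\lambda$ would be a non-zero closed form of weight $\leq0$ on $\Hig^\circ$. This is impossible.
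\end{proof}

By Theorem \ref{thm:main}, the proposition applies to every fibre of a small deformation of $X$. The following definition therefore depends only on the deformation.

\begin{definition}
Let $\mathcal X\to(S',0)$ be a deformation of $X$ over a smooth germ, and let $\mathcal U\subset\mathcal X$ be the complement of the boundary. A \emph{Hamiltonian system} on $\mathcal X$ is an $\cO_{S'}$-linear lift $v\mapsto\tilde v$ of vector fields from $S'$ to $\mathcal U$, such that $\tilde v$ is meromorphic along the boundary and the relative form $L_{\tilde v}\omega$ lies in $\cO_{S'}\cdot\omega$.
\end{definition}

When $\nu$ is constant, isomonodromic deformations give an example. The lift is algebraic by \cite[Section 8]{Simpson2} and \cite[Proposition 8.1]{Inaba}, and it preserves $\omega$ by \cite{Iwasaki,Komyo1}. To compare it with an arbitrary Hamiltonian system, we fix $(C,D)$ and let only the eigenvalues vary.

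\begin{lemma}\label{lem:novector}
Consider the union of the spaces $\mathfrak{Con}^{\mu}$, for $\mu\in\fh^n$ near $\nu$. Let $\xi$ be an algebraic section of its tangent bundle along $\Con$, which projects to a constant vector $\nu'\in\fh^n$. If $L_\xi\omega=c\,\omega$ for some $c\in\CC$, then $\xi=0$.
\end{lemma}

\begin{proof}
Consider the moduli space of stable $\lambda$-connections whose residues have arbitrary diagonals $\mu$. It is smooth over $\mathbb A^1\times\fh^n$, carries the relative form $\omega$, and contains $\Hod$ as the locus $\mu=\lambda\nu$. Extend $\xi$ by $\Gm$-invariance along $\Hod\setminus\Hig$. It then projects to the vector $(0,\lambda\nu')$.

Suppose first that $\xi$ is regular along $\Hig^\circ$. Then the Kodaira--Spencer class of $\nu'$ vanishes. Proposition \ref{prop:KS} gives $\nu'=0$, and then $\xi=0$.

Otherwise $\xi$ has a pole of order $k\geq1$. The field $\zeta=\lambda^k\xi$ is regular, has weight $k$, and is non-zero on $\Hig^\circ$. It projects to $(0,\lambda^{k+1}\nu')$, so modulo $\lambda^2$ it is a relative vector field on $\Hod^{(1)}$. It satisfies $d\iota_\zeta\omega=c\lambda^k\omega$. The form $\iota_\eu\omega$ is a primitive of $\omega$ on $\Hig^\circ$, and its product with $\lambda^k$ is well defined on $\Hod^{(1)}$. Hence
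\[
\theta=\iota_\zeta\omega-c\lambda^k\iota_\eu\omega
\]
is a closed relative $1$-form on $\Hod^{(1)}$, of weight $k+1\geq2$.

The relative de Rham complex of $\Hod^{(1)}$ is an extension of $\Omega^\bullet_{\Hig^\circ}$ by $\lambda\,\Omega^\bullet_{\Hig^\circ}$. Since $\Gm$ acts trivially on the de Rham cohomology of $\Hig^\circ$, the hypercohomology of this complex has weights $0$ and $1$ only. So $\theta=df$ for a function $f$ on $\Hod^{(1)}$. By Lemma \ref{lem:functions}, $\theta$ vanishes on $\Hig^\circ$. Then so does $\zeta$, a contradiction.
\end{proof}

\begin{thm}\label{thm:iso}
Let $\mathcal X\to(S',0)$ be a deformation of $X$ over a smooth germ, with classifying map $s\mapsto(C_s,D_s,\nu_s)$. It carries a Hamiltonian system if and only if $\nu_s$ is constant. In that case the system is unique, and it is the isomonodromy system of the family $(C_s,D_s)$. In particular it is integrable.
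\end{thm}

\begin{proof}
We have seen that the isomonodromy system is Hamiltonian when $\nu_s$ is constant. Conversely, suppose that we are given a Hamiltonian system. Take $s\in S'$ and $v\in T_sS'$. The image of $v$ in the tangent space of $S$ has a component $v_C$ along the moduli of pointed curves, and a component $\nu'=d\nu(v)$.

Push $\tilde v$ forward to the universal family along the fibre over $s$, and subtract the isomonodromic lift of $v_C$. The difference $\xi$ is meromorphic along the boundary of a complete variety, hence algebraic. It fixes the pointed curve, projects to $\nu'$, and preserves $\omega$ up to a scalar. Lemma \ref{lem:novector}, applied to $(C_s,D_s,\nu_s)$, gives $\xi=0$. Thus $d\nu(v)=0$, and $\tilde v$ is the isomonodromic lift.
\end{proof}

\end{document}
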